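# Murphy's law for the tangent cones of the moduli space of vector bundles over curves

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Fix a smooth connected projective curve $X$ of genus $g\geq2$ over an algebraically closed field $k$ of characteristic zero, and a line bundle $\Lambda$ of degree $d$ on $X$. We write $SU(r,\Lambda)$ for the moduli space of semi-stable bundles of rank $r$ and determinant $\Lambda$. Its points are the classes $[E]$ of polystable bundles.

By the usual standards the singularities of $SU(r,\Lambda)$ are mild: they are factorial and Gorenstein [D-N], and rational [B]. Laszlo [La] showed that the completed local ring at $[E]$ depends only on $g$ and on the ranks and multiplicities of the stable summands of $E$. He then studied the tangent cone when $E$ is a sum of two non isomorphic stable bundles, in rank 2, and in rank 3 and genus 2. The last case was completed by Serman [S]. For an arbitrary $E$ the problem has remained open.

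This paper shows that the general tangent cone is as complicated as it could be. Because the local ring depends only on numerical data, the irreducible components of a tangent cone are defined over $\overline{\mathbf Q}$. Up to a smooth factor, there is no other restriction:

*Let $Y$ be any affine variety defined over $\overline{\mathbf Q}$. If $\gcd(r,d)$ is large enough then, on every curve $X$, some tangent cone of $SU(r,\Lambda)$ has an irreducible component which is birational to $Y\times\mathbf A^e$ for some $e$, and which contains an open set mapping smoothly onto $Y$* (theorem IV.4).

Thus every stable birational type and every singularity of a variety over $\overline{\mathbf Q}$ occurs on these components, already for bundles of trivial determinant on one curve of genus 2 (corollary IV.5). The absolute Galois group of $\mathbf Q$ permutes the components faithfully (corollary IV.6). The bundles we use have one stable summand of multiplicity 3, and all other summands have multiplicity 1. When no summand is repeated, all components are toric (proposition II.1). We do not decide whether the theorem holds at the trivial bundle, and we do not compute multiplicities.

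The source of the universality is von Staudt's encoding of arithmetic by points and lines, as in Mnëv's theorem [M] and its scheme-theoretic versions [Laf], [L-V]. Vakil [V] transported that theorem to many moduli spaces and gave such results the name of Murphy's law. His deformation problems are obstructed. Deformations of bundles on a curve are unobstructed, so the configurations have to enter in a different way. We find them in the leading terms of arcs along which all invariants vanish to order at least four.

**Notations and conventions.** Points are closed points. Varieties are reduced and irreducible, and irreducible components carry their reduced structure. A variety is *defined over* $\overline{\mathbf Q}$ if it comes from $\overline{\mathbf Q}\subset k$ by extension of scalars. The tangent cone at a point with maximal ideal $\mathfrak m$ is $\operatorname{Spec}\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$. For a vector space $V$, we denote by $\mathbf P(V)$ the space of lines in $V$, and we identify $V\otimes V^\vee$ with $\operatorname{End}V$.

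## I. Tangent cones and traces

Write $E=\bigoplus F_i\otimes V_i$, where the $F_i$ are pairwise non isomorphic stable bundles of ranks $r_i$ and of the same slope. Put $G=\operatorname{Aut}E=\prod GL(V_i)$. Let $\operatorname{Ext}^1_0(E,E)$ be the kernel of the trace map $\operatorname{Ext}^1(E,E)\to H^1(X,\mathcal O)$. The following is a consequence of Luna's slice theorem [Lu].

**THEOREM 1** ([La], theorem I.3 of the arXiv version). *The completion of $SU(r,\Lambda)$ at $[E]$ is isomorphic to the completion of $\operatorname{Ext}^1_0(E,E)/\!/G$ at the origin.*

By Riemann–Roch, $h_{ij}=\dim\operatorname{Ext}^1(F_i,F_j)$ equals $r_ir_j(g-1)+\delta_{ij}$. Hence $\operatorname{Ext}^1_0(E,E)=W\oplus\operatorname{Rep}$, where $G$ acts trivially on $W$ and
$$\operatorname{Rep}=\bigoplus_{i\ne j}\operatorname{Hom}(V_i,V_j)^{h_{ij}}\ \oplus\ \bigoplus_i\mathfrak{sl}(V_i)^{h_{ii}}.$$
This is the space of representations, with traceless loops, of the quiver having $h_{ij}$ arrows from $i$ to $j$.

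Let $R=k[\operatorname{Rep}]^G$, let $\mathfrak m\subset R$ be the ideal of the origin, and let $T$ be the tangent cone of $\operatorname{Spec}R$ there. By theorem 1, *the tangent cone of $SU(r,\Lambda)$ at $[E]$ is $W\times T$.* The scheme $T$ has a natural model over $\mathbf Q$, so its components are defined over $\overline{\mathbf Q}$.

Riemann–Roch also gives
$$\dim\operatorname{Ext}^1_0(E,E)-\dim G+1=(r^2-1)(g-1)=\dim SU(r,\Lambda),$$
and therefore
$$\dim T=\dim\operatorname{Rep}-\dim G+1.\tag{1}$$

By the theorem of Le Bruyn and Procesi [LeB-P], the algebra $R$ is generated by the traces $\operatorname{tr}_w$ along the oriented cycles $w$ of the quiver. A cycle may repeat vertices and arrows. The classes $\tau_w$ of these traces span $\mathfrak m/\mathfrak m^2$, and we use them as linear coordinates on the cone $T\subset(\mathfrak m/\mathfrak m^2)^\vee$.

**LEMMA 2.** *Let $\gamma$ be a $k[t]$-point of $\operatorname{Rep}$ such that $t^4$ divides $\operatorname{tr}_w(\gamma)$ for every cycle $w$. Then there is a point of $T$ at which each $\tau_w$ equals the coefficient of $t^4$ in $\operatorname{tr}_w(\gamma)$.*

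*Proof.* Evaluation at $\gamma$ sends $\mathfrak m^j$ into $(t^{4j})$. Taking the coefficient of $t^{4j}$ on $\mathfrak m^j$ defines a homomorphism of $k$-algebras $\bigoplus\mathfrak m^j/\mathfrak m^{j+1}\to k$. ∎

## II. Case 1: $G$ is a torus

This is the case where no summand of $E$ is repeated. The variety $\operatorname{Spec}R$ is then toric; see [CM-K-V] and [D-J] for varieties of this kind. We record the following standard fact for comparison with §IV.

**PROPOSITION 1.** *If $G$ is a torus, every component of $T$ has a dense orbit under a torus. In particular it is rational.*

*Proof.* Each $V_i$ is a line, so $\operatorname{Rep}$ has one coordinate for each arrow between distinct vertices. The torus which rescales these coordinates acts on $R$ and on $T$. The ideals $\mathfrak m^j$ are spanned by monomials, so each character occurs at most once in $k[T]$. A component of $T$ is stable under the torus, and its coordinate ring is a domain with the same property. It therefore has a dense orbit. ∎

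## III. Plane configurations

Let $V=k^3$. A *configuration* consists of two disjoint finite sets $P$ and $L$, the points and the lines, and a subset $I\subset P\times L$. If $(p,l)\in I$, we call $p$ and $l$ *neighbours*. We always assume given a *frame*: four points $p_1,\dots,p_4$ and six lines $l_{ij}=l_{ji}$ ($i\neq j$), with $(p_i,l_{ij})\in I$.

Let $\mathcal I\subset\mathbf P(V)^P\times\mathbf P(V^\vee)^L$ be the closed subscheme defined by the incidences listed in $I$. No condition is put on the other pairs. Let $\mathcal I_0\subset\mathcal I$ be the subscheme where
$$p_1=(1:0:0),\quad p_2=(0:1:0),\quad p_3=(0:0:1),\quad p_4=(1:1:1).$$
The open part of $\mathcal I$ where $p_1,\dots,p_4$ are in general position is isomorphic to $PGL(V)\times\mathcal I_0$.

We need a form of von Staudt's construction with a few additional properties, so we include the proof.

**PROPOSITION 1.** *Let $H\subset\mathbf A^m$ be the subscheme defined by polynomials $f_1,\dots,f_c\in\mathbf Z[x_1,\dots,x_m]$. For every large enough $N$, there is a configuration with $|P|+|L|=N$, together with nowhere vanishing polynomial maps with integer coefficients*
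$$x\mapsto p(x)\in V\quad(p\in P),\qquad x\mapsto l(x)\in V^\vee\quad(l\in L)$$
*on $\mathbf A^m$, such that:*

*(i) These maps define an open immersion $H\to\mathcal I_0$.*

*(ii) They are constant for the elements of the frame. For each $i$ there is a point $q_i\in P$ with $q_i(x)=(x_i,0,1)$.*

*(iii) Each element of $P\sqcup L$ has two neighbours whose vectors are linearly independent for every $x$.*

*(iv) Distinct elements have distinct sets of neighbours.*

*Proof.* Start with the frame and the points $q_i$, declaring each $q_i$ a neighbour of $l_{13}$. The open part of $\mathcal I_0$ where all the $q_i$ differ from $p_1$ is then $\mathbf A^m$.

We enlarge the configuration by the following operation. Take two points, or two lines, which are projectively distinct for every $x\in\mathbf A^m$. If they already have a common neighbour, it is their join or their intersection, and we use it. Otherwise we adjoin their join or intersection as a new element. Its neighbours are these two elements, and its vector is the cross product of theirs. The new element is determined scheme-theoretically by its two incidences, so the open part of $\mathcal I_0$ above remains $\mathbf A^m$. At no stage do two elements have two common neighbours.

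Write $(a,b)$ for $(a:b:1)$. Then $l_{12}$ is the line at infinity, $l_{34}$ is the diagonal, and joining with $p_1$ or $p_2$ gives horizontal or vertical lines. Call a polynomial $a$ *available* if we can construct the vertical line of abscissa $a$. By passing through the diagonal, this is the same as constructing the horizontal line of ordinate $a$. The polynomials $0$ and $1$ are available. We join each $q_i$ to $p_2$, so the $x_i$ are available too.

Suppose that $a,a',a''$ are available. Join $(1,a)$ to $p_3$ and intersect with $l_{12}$, which gives $(1:a:0)$. Join this point to $(0,a'')$ and intersect with the vertical line of abscissa $a'$. The result is $(a',aa'+a'')$. Each pair of elements used here is distinct for every $x$, so $aa'+a''$ is available. Hence all polynomials with non negative integer coefficients are available.

Write $f_j=f_j^+-f_j^-$ with $f_j^\pm$ of this kind, and construct the points $(f_j^+,f_j^-)$. By going on to construct $(2,0),(3,0),\dots$, which adds elements one at a time, we reach any sufficiently large cardinality $N$. Finally, declare each point $(f_j^+,f_j^-)$ a neighbour of $l_{34}$. This cuts out $H$ in $\mathbf A^m$, and (i), (ii), (iii) hold.

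It remains to check (iv). Before the last step, each element had at least two neighbours, and two elements shared at most one. So any two points were distinguished by a line other than $l_{34}$, and they still are. Among the lines, only $l_{34}$ gains neighbours, and it is the only common neighbour of $p_3$ and $p_4$. ∎

The next lemma will let us work with a normal bundle rather than a normal cone.

**LEMMA 2.** *Let $Y\subset\mathbf A^m$ be a closed subvariety of codimension $c$, with equations over $\overline{\mathbf Q}$. There are $f_1,\dots,f_c\in\mathbf Z[x_1,\dots,x_m]$ defining a complete intersection $H$ which has $Y$ as a component and is smooth at the general point of $Y$.*

*Proof.* The polynomials of $\mathbf Q[x]$ vanishing on $Y$ form a prime ideal $\mathfrak p$ of height $c$, and the local ring $\mathbf Q[x]_{\mathfrak p}$ is regular. By prime avoidance we can choose $f_1,\dots,f_c\in\mathfrak p$ successively, so that $f_j$ lies in no minimal prime of $(f_1,\dots,f_{j-1})$ and does not lie in $((f_1,\dots,f_{j-1})+\mathfrak p^2)_{\mathfrak p}$. They form a regular sequence and generate $\mathfrak p\,\mathbf Q[x]_{\mathfrak p}$. Clear denominators. Generic reducedness is preserved by extension of scalars, since the characteristic is zero. ∎

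## IV. Case 2: $G=GL_3\times\mathbf G_m^N$

Fix an affine variety $Y$ defined over $\overline{\mathbf Q}$. Choose $H\supset Y$ as in lemma III.2, and a configuration for $H$ as in proposition III.1. Put $\Sigma=P\sqcup L$ and $N=|\Sigma|$.

Assume that $\gcd(r,d)=N+3$, and put $\rho=r/(N+3)$. Take
$$E=(F_o\otimes V)\oplus\bigoplus_{u\in\Sigma}F_u,\tag{2}$$
where $F_o$ and the $F_u$ are pairwise non isomorphic stable bundles of rank $\rho$ and slope $d/r$. After twisting by a line bundle of degree zero we have $\det E=\Lambda$.

Put $h=\rho^2(g-1)\geq1$. A point of $\operatorname{Rep}$ consists of the following data, where $1\le a\le h$:

- vectors $v_{u,a}\in V$, for the arrows $u\to o$;
- covectors $\xi_{u,a}\in V^\vee$, for the arrows $o\to u$;
- scalars $c_{uu',a}$, for the arrows $u\to u'$ between distinct elements of $\Sigma$;
- matrices $y_0,\dots,y_h\in\mathfrak{sl}(V)$, for the loops at $o$.

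We shall build a variety $\Omega$ over $Y$ of the same dimension as $T$, map it to $T$ by means of lemma I.2, and invert this map on an open set.

### The variety $\Omega$

Let $D$ be the space of all $(v,\xi)$, of dimension $6hN$. Let $J\subset\Sigma\times\Sigma$ be the union of $I$ and the diagonal. Consider the map
$$\beta:D\to B=k^{|J|h^2},\qquad \beta(v,\xi)=\big(\xi_{u',a'}(v_{u,a})\big)_{(u,u')\in J,\ 1\le a,a'\le h}.$$
On the part of the scheme $\beta^{-1}(0)$ where all the $v_{p,1}$ and $\xi_{l,1}$ are non zero, their classes define a morphism to $\mathcal I$. Let $S$ be the inverse image of the open subscheme $PGL(V)\times H$. It is open in $\beta^{-1}(0)$.

**LEMMA 1.** *The morphism $S\to PGL(V)\times H$ is smooth of relative dimension $3hN$.*

*Proof.* Let $p\in P$. By proposition III.1 (iii), the equations $\xi_{l,1}(v_{p,a})=0$ for two suitable neighbours $l$ of $p$ say, scheme-theoretically, that $v_{p,a}$ is a multiple of $v_{p,1}$. In the same way $\xi_{l,a}$ is a multiple of $\xi_{l,1}$. All the equations indexed by $I$ then follow from those of $\mathcal I$. The equations indexed by the diagonal reduce to
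$$\xi_{p,a}(v_{p,1})=0,\qquad \xi_{l,1}(v_{l,a})=0.$$
So, for each element of $\Sigma$, we choose a non zero vector in a line bundle, $h-1$ further vectors in that line bundle, and $h$ vectors in a bundle of rank 2. This gives $3h$ parameters. ∎

Thus $S$ is a local complete intersection of pure dimension $\dim Y+8+3hN$. Its conormal sheaf in $D$ is locally free and is generated by the components of $\beta$. The normal bundle is therefore a subbundle
$$\mathcal N\subset S\times B,\qquad\operatorname{rank}\mathcal N=3hN-\dim Y-8.$$
At a smooth point of $S$, the fibre of $\mathcal N$ is the image of the differential $d\beta$.

Let $S_Y$ be the variety of triples $(x,v,\xi)$ with $x\in Y$, $\beta(v,\xi)=0$ and
$$v_{p,1}=p(x)\quad(p\in P),\qquad \xi_{l,1}=l(x)\quad(l\in L).$$
It maps to $S$. By the proof of lemma 1, it is a vector bundle of rank $(3h-1)N$ over $Y$.

Define $\Omega$ to be the variety of all $\omega=(x,v,\xi,b,y,c,s)$, where:

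- $(x,v,\xi)\in S_Y$, and $b\in B$ lies in the fibre of $\mathcal N$ at $(v,\xi)$;
- $y$ and $c$ are as in $\operatorname{Rep}$, with the single condition $c_{l_{14}p_1,1}=1$;
- $s\in\mathbf G_m$.

It is an open subset of a tower of vector bundles over $Y$. Since $\dim G=N+9$, formula (1) gives
$$\dim\Omega=\dim\operatorname{Rep}-N-8=\dim T.\tag{3}$$

### The map to the tangent cone

A *step* from $u$ to $u'$ is a path of positive length in the quiver from $u\in\Sigma$ to $u'\in\Sigma$, with no intermediate vertex in $\Sigma$. We give each step a weight and a value, the value being a function on $\Omega$.

| step | condition | weight | value |
|---|---|---|---|
| $u\to u'$ | $(u',u)\in I$ | $0$ | $c_{uu',a}$ |
| $u\to u'$ | $(u,u')\in I$ | $4$ | $c_{uu',a}$ |
| $u\to u'$ | otherwise | $2$ | $c_{uu',a}$ |
| $u\to o\to u'$ | $(u,u')\in J$ | $4$ | the corresponding coordinate of $b$ |
| $u\to o\to u'$ | $(u,u')\notin J$ | $2$ | $\xi_{u',a'}(v_{u,a})$ |
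| through $j\ge1$ loops at $o$ | none | $2+2j$ | $\xi_{u',a'}(y_{i_1}\cdots y_{i_j}v_{u,a})$ |

A cycle which meets $\Sigma$ is a succession of steps. Its weight is the sum of their weights, and its value is the product of their values. A cycle made of $j$ loops at $o$ has weight $2j$, and its value is the trace of the product of the corresponding matrices $y_i$. For any cycle $w$, put
$$\varphi_w=\begin{cases}s\cdot(\text{value of }w)&\text{if $w$ has weight }4,\\ 0&\text{otherwise.}\end{cases}$$

**LEMMA 2.** *There is a morphism $\varphi:\Omega\to T$ such that $\varphi^*\tau_w=\varphi_w$ for every cycle $w$.*

*Proof.* We first show that a cycle meeting $\Sigma$ has weight at least 4. A step of weight 0 goes from $L$ to $P$, so in a cycle it is followed by a step of positive weight. A cycle of weight less than 4 would therefore consist of one step of weight 2 and at most one step of weight 0. The step of weight 2 would go from $u$ to $u$, or else from $p$ to $l$ with $(p,l)\in I$. But every step from $u$ to $u'$ with $(u,u')\in J$ has weight at least 4, a contradiction.

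Now let $\omega\in\Omega$ lie over a smooth point $x$ of $H$. By lemma III.2, such points form a dense open subset of $\Omega$. By lemma 1, $S$ is smooth at $(v,\xi)$, so $b=d\beta_{(v,\xi)}(v',\xi')$ for some $(v',\xi')\in D$. Define a $k[t]$-point $\gamma$ of $\operatorname{Rep}$ by
$$v(t)=tv+t^3v',\qquad \xi(t)=t\xi+t^3\xi',\qquad y(t)=t^2y,\qquad c_{uu',a}(t)=t^{\,\mathrm{weight}(u\to u')}c_{uu',a}.$$
Since $\beta$ is bilinear and $\beta(v,\xi)=0$, we have $\beta(v(t),\xi(t))=t^4b+O(t^6)$. Hence each step evaluates on $\gamma$ to $t^{\rm weight}(\text{value}+O(t))$. The same then holds for the trace along each cycle.

The only cycles of weight less than 4 are the single loops, and they are traceless. So lemma I.2 applies to $\gamma$. Multiplying the resulting point of the cone $T$ by $s$, we get a point with coordinates $\varphi_w(\omega)$.

Choose cycles whose classes $\tau_w$ form a basis of $\mathfrak m/\mathfrak m^2$. The corresponding $\varphi_w$ define a morphism $\Omega\to(\mathfrak m/\mathfrak m^2)^\vee$. On a dense open set, it takes values in $T$ and satisfies $\varphi^*\tau_w=\varphi_w$ for all $w$. As $\Omega$ is a variety, this holds everywhere. ∎

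Let $\Omega^\circ\subset\Omega$ be the open set defined by
$$c_{uu',1}\neq0\quad\text{for all }u\ne u',\qquad \xi_{p,1}(v_{l,1})\ne0\quad\text{for all }(p,l)\in P\times L.$$
It maps onto $Y$. Indeed, for fixed $x$, the elements $\xi_{p,1}$ and $v_{l,1}$ vary freely in two planes of $V^\vee$ and $V$. Two such planes are never orthogonal, because $\dim V=3$. So each condition defines a non empty open subset of the fibre of $\Omega$ over $x$, and this fibre is irreducible.

**PROPOSITION 3.** *For every $\omega\in\Omega^\circ$, the homomorphism $\mathcal O_{T,\varphi(\omega)}\to\mathcal O_{\Omega,\omega}$ is surjective.*

*Proof.* Let $A$ be its image. It contains all the $\varphi_w$, and an element of $A$ which does not vanish at $\omega$ is invertible in $A$. It suffices to show that all the coordinates of $x,v,\xi,b,y,c,s$ lie in $A$.

Call *short loops* the following endomorphisms of $V$, whose entries are functions on $\Omega$:
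$$y_i,\qquad v_{u,a}\otimes\xi_{u,a'}\quad(u\in\Sigma),\qquad m_{pl}=c_{lp,1}\,v_{p,1}\otimes\xi_{l,1}\quad((p,l)\in I).$$
They correspond to the paths $o\to o$, $\ o\to u\to o$ and $o\to l\to p\to o$. They are traceless, because $\beta(v,\xi)=0$. For every $(p,l)\in I$ and every short loop $m'$, we claim that
$$s\operatorname{tr}(m_{pl}\,m')=\varphi_w\in A,\tag{4}$$
where $w$ is the concatenation of the two paths.

If $m'=y_i$, then $w$ consists of a step of weight 0 and a step of weight 4, and (4) is the definition of $\varphi_w$. Otherwise $w$ consists of two steps of the form $u\to o\to u'$ and of steps of weight 0. If neither of the two pairs $(u,u')$ is in $J$, the weight is 4 and (4) is again the definition. If one of them is in $J$, both sides vanish: the right side because the weight exceeds 4, and the left side because $\beta(v,\xi)=0$.

*a) The frame and the scalar $s$.* For an ordered pair $(i,j)$ of distinct indices in $\{1,2,3,4\}$, write
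$$m_{p_il_{ij}}=\kappa_{ij}\mu_{ij},\qquad\kappa_{ij}=c_{l_{ij}p_i,1},\qquad \mu_{ij}=p_i\otimes l_{ij}.$$
The matrices $\mu_{ij}$ are constant, and $\kappa_{14}=1$. The number $\operatorname{tr}(\mu_{ij}\mu_{i'j'})=l_{ij}(p_{i'})\,l_{i'j'}(p_i)$ is non zero exactly when $i'\notin\{i,j\}$ and $i\notin\{i',j'\}$. In that case call the two pairs adjacent. By (4), $s\kappa_{ij}\kappa_{i'j'}$ is then a unit of $A$.

The three pairs with a given second index are mutually adjacent. In particular
$$s=\frac{(s\kappa_{14}\kappa_{24})(s\kappa_{14}\kappa_{34})}{s\kappa_{24}\kappa_{34}}\in A.$$
Two pairs with no index in common are also adjacent, so the adjacency graph is connected. Starting from $\kappa_{14}=1$, we conclude that every $\kappa_{ij}$ is a unit of $A$. Since $s$ is a unit of $A$, the value of every cycle of weight 4 lies in $A$.

*b) The coordinates $x,v,\xi,y$.* The $\mu_{ij}$ span $\mathfrak{sl}(V)$. Indeed, a matrix orthogonal to all of them for the trace form has $p_1,\dots,p_4$ as eigenvectors, and so is scalar. The trace form is non degenerate on $\mathfrak{sl}(V)$. It follows from (4) and a) that every short loop has its entries in $A$. This applies in particular to the $y_i$.

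Each of the $v_{u,1}$ and $\xi_{u,1}$ has a coordinate which does not vanish at $\omega$. For $u=q_i$ we have $v_{u,1}=(x_i,0,1)$. So $x_i$ is a quotient of two entries of $v_{u,1}\otimes\xi_{u,1}$, with a unit as denominator. Hence $x_i\in A$, and all the vectors $v_{p,1}=p(x)$ and $\xi_{l,1}=l(x)$ have their coordinates in $A$.

The short loops $v_{p,1}\otimes\xi_{p,a}$ and $v_{l,a}\otimes\xi_{l,1}$ now give $\xi_{p,a}$ and $v_{l,a}$. Then $v_{p,a}\otimes\xi_{p,1}$ and $v_{l,1}\otimes\xi_{l,a}$ give $v_{p,a}$ and $\xi_{l,a}$.

*c) The coordinates $c$.* For $u\ne u'$, each cycle $u\to u'\to u$ has weight 4, so all the products $c_{uu',a}c_{u'u,a'}$ lie in $A$. It is therefore enough to show, for each unordered pair $\{u,u'\}$, that one of the two units $c_{uu',1}$, $c_{u'u,1}$ lies in $A$.

- If $(p,l)\in I$, the short loop $m_{pl}$ gives $c_{lp,1}$.
- If $(p,l)\notin I$, the cycle $p\to l\to o\to p$ has weight $2+2$ and value $c_{pl,1}\,\xi_{p,1}(v_{l,1})$. This gives $c_{pl,1}$. All the coordinates $c$ between $P$ and $L$ are now in $A$.
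- Let $p\neq p'$ be in $P$. By proposition III.1 (iv), after exchanging them if necessary, there is a line $l$ with $(p,l)\in I$ and $(p',l)\notin I$. The cycle $l\to p\to p'\to l$ has weight $0+2+2$ and gives $c_{pp',1}$.
- Let $l\ne l'$ be in $L$. In the same way we may assume that $(p,l)\in I$ and $(p,l')\notin I$ for some $p$. The cycle $l\to p\to l'\to l$ has weight $0+2+2$ and gives $c_{l'l,1}$.

*d) The coordinates $b$.* A coordinate indexed by $(u,u)$ is the value of a cycle $u\to o\to u$ of weight 4. A coordinate indexed by $(p,l)\in I$, multiplied by $c_{lp,1}$, is the value of a cycle $l\to p\to o\to l$ of weight $0+4$. ∎

**THEOREM 4.** *Let $Y$ be an affine variety defined over $\overline{\mathbf Q}$. There is an integer $n_0$, depending only on $Y$, with the following property. Let $X$ be any curve of genus $g\ge2$, and suppose that $\gcd(r,d)\ge n_0$. Then at every point $[E]\in SU(r,\Lambda)$ of the form (2), the tangent cone has an irreducible component $Z$ such that:*

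*(i) A dense open subset of $Z$ admits a smooth surjective morphism to $Y$.*

*(ii) $Z$ is birational to $Y\times\mathbf A^e$, where $e=(r^2-1)(g-1)-\dim Y$.*

*Proof.* Choose $n_0$ so that proposition III.1 applies to $H$ for every $N\geq n_0-3$, and take $N=\gcd(r,d)-3$. Let $Z_0\subset T$ be the closure of $\varphi(\Omega^\circ)$.

For $\omega\in\Omega^\circ$, the map $\mathcal O_{Z_0,\varphi(\omega)}\to\mathcal O_{\Omega,\omega}$ is injective because $\Omega^\circ\to Z_0$ is dominant. It is surjective by proposition 3. So $\Omega^\circ\to Z_0$ is a birational étale morphism of varieties, that is, an open immersion. By (3) we have $\dim Z_0=\dim T$, and hence $Z_0$ is a component of $T$.

Then $Z=W\times Z_0$ is a component of the tangent cone of $SU(r,\Lambda)$ at $[E]$. It contains $W\times\Omega^\circ$ as a dense open subset. This set is open in a tower of vector bundles over $Y$ and maps onto $Y$, which proves (i) and (ii). ∎

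**COROLLARY 5.** *Fix the curve $X$, and consider the components of the tangent cones of the spaces $SU(r,\mathcal O)$, $r\geq2$.*

*(i) Their stable birational types are exactly those of the varieties defined over $\overline{\mathbf Q}$.*

*(ii) For every variety $Y$ defined over $\overline{\mathbf Q}$ and every point $x\in Y$, there is such a component $Z$ and a point $z\in Z$ with $\hat{\mathcal O}_{Z,z}\simeq\hat{\mathcal O}_{Y,x}[[t_1,\dots,t_e]]$ for some $e$.*

*Proof.* Apply theorem 4 to an affine open subset of $Y$ defined over $\overline{\mathbf Q}$, containing $x$ in case (ii). We saw in §I that every component is defined over $\overline{\mathbf Q}$. ∎

**COROLLARY 6.** *Take $k=\overline{\mathbf Q}$ and fix $g$. The group $\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$ acts faithfully on the set of all components of the cones $T$ attached to the points of the spaces $SU(r,\mathcal O)$.*

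*Proof.* Let $\sigma\ne1$, and choose $\theta\in\overline{\mathbf Q}$ with $\sigma\theta\ne\theta$. Let $H\subset\mathbf A^1$ be defined by the minimal polynomial of $\theta$, and fix one configuration for $H$. Taking $Y=\{\theta\}$ and $Y=\{\sigma\theta\}$ gives two components $Z_\theta$ and $Z_{\sigma\theta}$ of the same cone $T$. The construction has rational coefficients, so $\sigma(Z_\theta)=Z_{\sigma\theta}$.

Parts a) and b) of the proof of proposition 3 compute $x$ from the point $\varphi(\omega)$ by a rule which does not depend on $Y$. So the dense open subsets $\varphi(\Omega^\circ)$ of the two components are disjoint, and $Z_\theta\ne Z_{\sigma\theta}$. ∎

*Remark 7.* The argument uses only the ring $R$, for an arbitrary $h\geq1$. By [LeB-P] the same ring, with $h=g-1$, is up to a smooth factor the local model of $M_n(k)^g/\!/GL_n$ at a $g$-tuple of diagonal matrices having one joint eigenvalue of multiplicity 3 and $n-3$ simple ones. Theorem 4 therefore also holds for the tangent cones of the variety of invariants of two $n\times n$ matrices, for $n\geq n_0$.

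## REFERENCES

[B] J.-F. Boutot, *Singularités rationnelles et quotients par les groupes réductifs*, Invent. Math. **88**, 65–68 (1987).

[CM-K-V] S. Casalaina-Martin, J. L. Kass, F. Viviani, *The singularities and birational geometry of the universal compactified Jacobian*, arXiv:1408.3494.

[D-J] M. Domokos, D. Joó, *On the equations and classification of toric quiver varieties*, arXiv:1402.5096.

[D-N] J.-M. Drezet, M. S. Narasimhan, *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques*, Invent. Math. **97**, 53–94 (1989).

[La] Y. Laszlo, *Local structure of the moduli space of vector bundles over curves*, Comment. Math. Helv. **71**, 373–401 (1996); arXiv:alg-geom/9405012.

[Laf] L. Lafforgue, *Chirurgie des grassmanniennes*, CRM Monograph Series **19**, Amer. Math. Soc. (2003).

[LeB-P] L. Le Bruyn, C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. **317**, 585–598 (1990).

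[L-V] S. H. Lee, R. Vakil, *Mnëv–Sturmfels universality for schemes*, in A celebration of algebraic geometry, Clay Math. Proc. **18** (2013); arXiv:1202.3934.

[Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France **33**, 81–105 (1973).

[M] N. E. Mnëv, *The universality theorems on the classification problem of configuration varieties and convex polytopes varieties*, in Topology and geometry, Rohlin Seminar, Lecture Notes in Math. **1346**, 527–543 (1988).

[S] O. Serman, *Local structure of $SU_C(3)$ for a curve of genus 2*, arXiv:math/0703635.

[V] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. **164**, 569–590 (2006).
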